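# Sharp norm threshold and irreversible delocalization of two-dimensional discrete solitons pinned to a defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional (2D) discrete nonlinear Schrödinger (DNLS) equation with a local defect. For a single nonlinear site of strength $w$, we prove that every solution scatters if its norm is below the smallest soliton norm, $N_{\rm cr}\approx5.46/w$, and we classify the solutions at this threshold. We then prove that the delocalization transition induced by a slow modulation of the defect is complete and irreversible, and that it occurs exactly at the fold of the soliton branch. This holds also in the cubic lattice with a strong narrow defect, for all sufficiently slow modulations and on an infinite time interval. The main tool is a virial inequality saturated by the soliton of minimal norm.

## I. INTRODUCTION

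Solitons of 2D cubic lattices have a minimal norm [1,2]. Simulations show that a soliton can be destroyed by slowly raising this minimum above its norm, and that restoring the parameters does not bring it back [3,4]. Brazhnyi and Malomed [5] found this effect for solitons pinned to modulated linear and nonlinear defects, using numerical continuation, a variational approximation and direct simulations.

The disappearance of a stationary branch does not by itself imply delocalization. The field might settle into a nonstationary localized state, or be recaptured on the way back. To our knowledge, earlier rigorous results exclude neither possibility. The bound states of a nonlinear site in the square lattice are known [6], but the decay theorem for this model in Ref. [7] requires three dimensions and weak nonlinearity. Ground-state thresholds with a linear defect were studied in Ref. [8], whose decay statements exclude the 2D cubic case. Nonlinear adiabatic theorems [9,10] concern branches that persist throughout the modulation.

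The aim of this work is to prove the transition. The model and the results are given in Section II. The sharp threshold is derived in Section III, and modulated defects are treated in Section IV. Section V concludes the paper, and three appendices contain the technical proofs.

Several ideas are borrowed: the spectral gap of limit solutions [11], the compactness-and-rigidity scheme with a scattering criterion [12,13], improved $\ell^p$ decay on lattices [14], and the Painlevé scaling at a fold [15,16]. The new ingredients are the sharp inequality of Section III B and the control of the radiation, uniformly in the modulation rate.

## II. THE MODEL

We take the equation of Ref. [5], with a single-site linear defect,
$$i\dot u_j+\Delta_2u_j+v\delta_{j,0}u_j+\big(\sigma+we^{-|j|^2/\Delta_w}\big)|u_j|^2u_j=0,\qquad j\in\mathbb Z^2 .$$
The value $\Delta_w=0$ stands for a single-site nonlinear defect. Solutions in $\ell^2$ are global, and they conserve $N=\|u\|^2$ also when $v,w$ depend on time. Put $\psi=e^{4it}u/\sqrt N$, $A=\Delta_2+4$ and $\mu=wN$, and let $\delta$ be the unit vector at the origin. Then
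$$\dot\psi=i\big(A\psi+v\psi_0\delta+\Gamma|\psi|^2\psi\big),\qquad \Gamma_j=\sigma N+\mu e^{-|j|^2/\Delta_w},\qquad\|\psi\|=1. \tag{1}$$
For bounded $\mu$ we have $\Gamma=\mu\delta+O(\gamma)$ in $\ell^\infty$, where
$$\gamma=|\sigma|N+e^{-1/\Delta_w}.$$
For $\sigma=\pm1$ and $\mu$ of order one, small $\gamma$ means a strong narrow defect. The case $\gamma=v=0$ with constant $\mu>0$ is called the *point model*.

A solution *scatters* if $\|\psi(t)-e^{itA}\psi_+\|\to0$ as $t\to\infty$ for some $\psi_+\in\ell^2$. Then $\|\psi(t)\|_\infty\to0$. We write $d(\psi,Q)=\min_\theta\|\psi-e^{i\theta}Q\|$.

In terms of the complete elliptic integrals, define
$$\mu_*=\min_{0<k<1}\frac{\pi^2E(k)}{k(1-k^2)K(k)^3}\approx5.46 .$$
The point model has solitons exactly for $\mu\ge\mu_*$. At $\mu=\mu_*$ there is one up to phase, denoted by $Q_*$.

**Theorem 1.** *In the point model, every solution scatters if $\mu<\mu_*$. If $\mu=\mu_*$, every solution either scatters or satisfies $d(\psi(t),Q_*)\to0$ as $t\to\infty$. A solution with $d(\psi(t),Q_*)\to0$ as $t\to-\infty$ scatters unless it is the soliton itself.*

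Next we use the modulation of Ref. [5],
$$\mu(t)=\mu_f+(\mu_i-\mu_f)|1-2t/t_f|\quad(0\le t\le t_f),\qquad \mu(t)=\mu_i\quad(t\ge t_f). \tag{2}$$

**Theorem 2.** *Let $v=0$ and fix $\mu_{\max}>\mu_*$. There is $\gamma_0>0$ such that the following holds for $\gamma\le\gamma_0$. Equation (1) has a branch of pinned solitons $Q_\mu$, $\mu_{\rm cr}\le\mu\le\mu_{\max}$, ending in a fold at $\mu_{\rm cr}=\mu_*+O(\gamma)$. Let $\mu_{\rm cr}<\mu_i\le\mu_{\max}$, $0\le\mu_f<\mu_i$ and $\psi(0)=Q_{\mu_i}$.*

*(a) If $\mu_f>\mu_{\rm cr}$, then $\sup_{t\ge0}d(\psi(t),Q_{\mu(t)})=O(1/t_f)$.*

*(b) If $\mu_f<\mu_{\rm cr}$, then $\psi$ scatters for all sufficiently large $t_f$. Moreover, let $t_{\rm cr}$ be the first time at which $\mu(t)=\mu_{\rm cr}$. There is a constant $C$ such that, as $t_f\to\infty$,*
$$\sup_{0\le t\le t_{\rm cr}-Ct_f^{1/5}}d(\psi(t),Q_{\mu(t)})=O(t_f^{-2/5}),\qquad \sup_{t\ge t_{\rm cr}+Ct_f^{1/5}}\|\psi(t)\|_\infty\to0 .$$

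The constant $\gamma_0$ depends neither on $t_f$ nor on how far $\mu_f$ lies below $\mu_{\rm cr}$.

**Theorem 3.** *Let $\gamma=0$, fix $v_{\max}>0$, and let $\mu-\mu_*>0$ be sufficiently small. Then $Q_\mu$ continues in $v$ down to a fold at some $v_{\rm cr}<0$. Let $\psi(0)=Q_\mu$, and let $v(t)$ follow the law (2) with $v_i=0$ and $-v_{\max}\le v_f<0$.*

*(a) If $v_f>v_{\rm cr}$, the solution stays within $O(1/t_f)$ of the branch.*

*(b) If $v_f<v_{\rm cr}$, it scatters for all sufficiently large $t_f$.*

## III. PINNED SOLITONS AND THE SHARP THRESHOLD

### A. The soliton family

The spectral measure of $A$ for the vector $\delta$ is $\nu(x)dx$ on $(-4,4)$. The density $\nu$ is at least $1/4\pi$, and it is smooth except for a logarithmic singularity at $x=0$.

We identify the cyclic subspace of $\delta$ with $L^2(\nu\,dx)$. In the point model its orthogonal complement evolves freely and tends weakly to zero. The remaining component obeys
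$$\partial_t\psi(x,t)=ix\psi(x,t)+if(t),\qquad f=\mu|\psi_0|^2\psi_0,\qquad\psi_0=\int\psi\,\nu\,dx. \tag{3}$$

Let $G_p(z)=\int(z-x)^{-p}\nu\,dx$ and $G=G_1$. By Eq. (3), the solitons $e^{izt}Q$ are
$$Q=\frac{G_2^{-1/2}}{z-x},\qquad z>4,\qquad\mu=\mathcal N(z):=\frac{G_2}{G^3}.$$
Their frequency in the notation of Ref. [5] is $\omega=4-z$.

Appendix A shows that $\mathcal N$ has exactly one critical point $z_*$. It is a nondegenerate minimum with value $\mu_*$. Since $\mathcal N'=(3G_2^2-2GG_3)/G^4$, at this point
$$m:=\frac{G_3}{G_2}=\frac{3G_2}{2G}.$$

### B. A sharp virial inequality

In this subsection $z=z_*$ and $\xi=z_*-x$. Define
$$\beta(x)=\xi^2\int_x^4\frac{1-m\xi'}{\xi'^3}\,\nu(x')\,dx',\qquad b=\frac\beta\nu,\qquad a=-\frac{\beta'}\nu, \tag{4}$$
where $\xi'=z_*-x'$. The integrand changes sign once, and its total integral is $G_3-mG_2=0$. Hence $\beta>0$ inside the band and $\beta(\pm4)=0$. The functions $a,b$ are bounded, and
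$$a\xi=1-m\xi+2b. \tag{5}$$

For solutions of Eq. (3) that are smooth in $x$,
$$\frac d{dt}\,{\rm Im}\!\int\beta\,\bar\psi\,\partial_x\psi\,dx=\Phi(\psi):=\int b|\psi|^2\nu\,dx-{\rm Re}\Big(\bar f\int a\psi\,\nu\,dx\Big). \tag{6}$$
The weight (4) is chosen to make the following estimate sharp.

**Proposition.** *For every nonzero $\psi\in L^2(\nu\,dx)$,*
$$\mu_*|\psi_0|^2\,{\rm Re}\Big(\bar\psi_0\int a\psi\,\nu\,dx\Big)\le\|\psi\|^2\int b|\psi|^2\nu\,dx,$$
*with equality only for multiples of $Q_*$. Consequently,*
$$\Phi(\psi)\ge\Big(1-\frac{\mu\|\psi\|^2}{\mu_*}\Big)\int b|\psi|^2\nu\,dx. \tag{7}$$

*Proof.* Introduce the probability average $\langle F\rangle=G_2^{-1}\int F\xi^{-2}\nu\,dx$. Appendix A gives
$$1-G^2/G_2<0.341,\qquad J:=\langle(2b)^{-1/2}\rangle<2.3. \tag{8}$$
We have $m\langle\xi\rangle=3/2$. Integration by parts gives $\langle b\rangle=\langle a\xi\rangle$, so Eq. (5) yields $\langle b\rangle=1/2$.

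The case $\psi_0=0$ is trivial, so by homogeneity we may assume $\psi_0=G$. Discarding ${\rm Im}\,\psi$ leaves the left side unchanged and lowers the right side. We may therefore take $\psi=\phi/\xi$ with $\phi$ real and $\langle\xi\phi\rangle=\langle\xi\rangle$.

Put $\lambda=1/\langle\phi^2\rangle$. By Eq. (5) and $\mu_*G^3=G_2$, the claim is that
$$S:=2\langle b\phi^2\rangle-\lambda\big(2\langle\phi\rangle-3+4\langle b\phi\rangle\big)\ge0 .$$
Completing squares gives
$$S=2\langle b(\phi-\lambda)^2\rangle+\lambda\langle(\phi-1)^2\rangle-(1-\lambda)^2 .$$
If $\lambda=1$, then $S\ge0$, with equality only for $\phi=1$.

Otherwise set $g=(\phi-1)/(1-\lambda)$, $\chi=1+g$ and $D=1-\lambda\langle g^2\rangle$. Then
$$S=(1-\lambda)^2\big(2\langle b\chi^2\rangle-D\big).$$
Since $\langle\xi g\rangle=0$, we have $\chi\ne0$. So only $0<D<1$ needs consideration.

The relation $\langle\phi^2\rangle=1/\lambda$ becomes
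$$2\langle g\rangle=D/\lambda+1-D. \tag{9}$$
Hence $\langle g\rangle^2\ge D(1-D)/\lambda=D\langle g^2\rangle$. On the other hand, $\langle\xi g\rangle=0$ and the Cauchy–Schwarz inequality give
$$\langle g\rangle^2\le\Big(1-\frac{\langle\xi\rangle^2}{\langle\xi^2\rangle}\Big)\langle g^2\rangle=\Big(1-\frac{G^2}{G_2}\Big)\langle g^2\rangle .$$
Thus $D<0.341$, and $p:=3-3D+D^2>2.09$.

Equation (9) also gives $\langle\chi^2\rangle=2-D+1/\lambda$ and $2\langle\chi\rangle=p+D\langle\chi^2\rangle$. The arithmetic–geometric mean inequality and Hölder's inequality now yield
$$\tfrac{16}{27}\,p^3D\langle\chi^2\rangle\le\langle\chi\rangle^4\le J^2\cdot2\langle b\chi^2\rangle\langle\chi^2\rangle .$$
Since $16p^3>146>143>27J^2$, we obtain $2\langle b\chi^2\rangle>D$, that is, $S>0$. ∎

### C. Two criteria for scattering

The kernel of $e^{itA}$ has modulus $|J_{j_1}(2t)J_{j_2}(2t)|$. Neumann's addition formula gives
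$$\sum_nJ_n(2t)^4=\frac1\pi\int_0^\pi J_0(4t\sin\theta)^2d\theta\le C\,\frac{\log(2+|t|)}{1+|t|}.$$
Interpolating the resulting $\ell^1\to\ell^4$ bound with unitarity on $\ell^2$, and absorbing the logarithm, we get
$$\|e^{itA}\phi\|_{10/3}\le C(1+|t|)^{-3/8}\|\phi\|_{10/9}. \tag{10}$$

Write $Z(I)=L^3(I;\ell^{10/3})$ and $\mathcal T(\phi)=\|(e^{itA}\phi)_0\|_{L^3(0,\infty)}$. The Hausdorff–Young and Hölder inequalities give
$$\mathcal T(\phi)\le C\|\phi\nu\|_{L^{3/2}}\le C\|\sqrt\nu\|_{L^6}\|\phi\|. \tag{11}$$

**Lemma 1.** *Let $v=0$ and $0\le\mu(t)\le\mu_{\max}$ for $t\ge T$. There is $\eta_0>0$, depending only on $\mu_{\max}$, such that the following holds if $\mathcal T(\psi(T))\le\eta_0$.*

*(i) If $\gamma=0$, then $\psi$ scatters.*

*(ii) If $\|e^{itA}\psi(T)\|_{Z(0,\infty)}\le B$ and $\gamma$ is small enough in terms of $B$, then $\psi$ scatters and $\|\psi\|_{Z(T,\infty)}\le B+1$.*

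*Proof.* Let $n_1=\|\psi_0\|_{L^3(T,T')}$ and $n_2=\|\psi\|_{Z(T,T')}$. The decay rate in Eq. (10) belongs to $L^3$, so Duhamel's formula gives
$$n_1\le\eta_0+C(n_1^3+\gamma n_2^3),\qquad n_2\le B+C(n_1^3+\gamma n_2^3).$$
By continuity in $T'$, we have $n_1\le2\eta_0$ and $n_2\le B+1$ for all $T'$. For $\gamma=0$ only the first inequality is needed. The nonlinearity then belongs to $L^1((T,\infty);\ell^2)$, which implies scattering. ∎

**Lemma 2.** *In the point model, suppose that $\psi_0(t_n+\cdot)\to0$ locally uniformly for some $t_n\to\infty$. Then $\psi$ scatters.*

*Proof.* Take a smooth cutoff $0\le\kappa(x)\le1$ supported away from $0,\pm4$. By the proof of Eq. (11), we can choose it so that $\mathcal T((1-\kappa)\psi(t))\le\eta_0/2$ for all $t$.

The function $F(t)=\int e^{ixt}\kappa\nu\,dx$ decays rapidly, and Eq. (3) gives
$$\mathcal T(\kappa\psi(t_n))\le\mathcal T(e^{it_nA}\kappa\psi(0))+\int_0^{t_n}\|F\|_{L^3(t',\infty)}|f(t_n-t')|\,dt' .$$
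The first term is the tail of a finite $L^3$ norm. The second tends to zero by dominated convergence. Lemma 1(i) applies. ∎

### D. Proof of Theorem 1

Call a solution of Eq. (3) on $\mathbb R$, of any norm, *nonradiating* if
$$\int\phi\,\psi(x,t)\,dx=i\int_{-\infty}^t\check\phi(t-t')f(t')\,dt'=-i\int_t^\infty\check\phi(t-t')f(t')\,dt' \tag{12}$$
for all $\phi\in C_c^\infty(-4,4)$, where $\check\phi(t)=\int\phi\,e^{ixt}dx$. There are two sources of such solutions.

First, any sequence of times tending to infinity has a subsequence $t_n$ along which $\psi(t_n+\cdot)$ converges weakly in $\ell^2$, locally uniformly in time. The limit is a solution of norm at most one in the cyclic subspace. We call it a *limit solution*.

To check Eq. (12) for it, let $\psi_+$ be a weak limit point of $e^{-itA}\psi(t)$ as $t\to\infty$. For the original solution, $\int\phi\psi(x,t)dx$ equals both
$$\int\phi e^{ixt}\psi(x,0)dx+i\!\int_0^t\check\phi(t-t')f\,dt'\quad\text{and}\quad\int\phi e^{ixt}\psi_+dx-i\!\int_t^\infty\check\phi(t-t')f\,dt'.$$
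The free terms disappear in the limit by the Riemann–Lebesgue lemma.

Second, suppose that the entire orbit of a solution is precompact in $\ell^2$. Then it lies in the cyclic subspace, and $e^{-itA}\psi(t)$ tends weakly to zero as $t\to\pm\infty$. Duhamel's formula again gives Eq. (12).

The next lemma is proved in Appendix B.

**Lemma 3.** *A nonradiating solution with $\mu\|\psi\|^2\le\mu_*$ satisfies $\int_{\mathbb R}\Phi(\psi(t))\,dt<\infty$. If $\mu=\mu_*$, $\|\psi\|=1$ and the orbit is precompact, then $\psi$ is the soliton $Q_*$.*

Now let $\mu\le\mu_*$. Suppose that some limit solution $\tilde\psi$ has $\mu\|\tilde\psi\|^2<\mu_*$. By Eq. (7) and Lemma 3, the Lipschitz function $t\mapsto\int b|\tilde\psi|^2\nu\,dx$ is integrable, so it tends to zero. Since $b>0$ almost everywhere, $\tilde\psi_0(t)\to0$. A diagonal choice of times verifies the hypothesis of Lemma 2, and $\psi$ scatters.

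Otherwise $\mu=\mu_*$ and every weak limit point of $\psi(t)$ has norm one. The forward orbit is then precompact. By Lemma 3 all limit solutions are the soliton, so $d(\psi(t),Q_*)\to0$.

If this convergence also holds as $t\to-\infty$, the entire orbit is precompact. Lemma 3 then shows that $\psi$ is the soliton. ∎

## IV. THE DELOCALIZATION TRANSITION UNDER SLOW MODULATION

### A. Passage through the fold

Let $s=\mu-\mu_{\rm cr}$ in Theorem 2 and $s=v-v_{\rm cr}$ in Theorem 3. Denote the soliton on the branch by $Q(s)$, and put $Q_{\rm cr}=Q(0)$. On the descending part of the modulation, $\dot s=-\varepsilon$ with $\varepsilon\propto1/t_f$. Set $\tau=\varepsilon^{1/5}$.

Appendix C constructs the branches and proves part (a) of both theorems. It also proves the following lemma, whose constants are uniform for small $\gamma$, respectively small $\mu-\mu_*$.

**Lemma 4.** *There are $R,C,\delta_1>0$ with the following property. Let $\dot s=-\varepsilon$ with $\varepsilon$ small, $s(0)\ge R\tau^4$ and $\psi(0)=Q(s(0))$. Let $t_1$ be the time at which $s=R\tau^4$. Then there is $t_2\in(t_1,t_1+C/\tau]$, with $t_2-t_1\to\infty$ as $\varepsilon\to0$, such that:*

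*(i) $d(\psi(t),Q(s))\le C\varepsilon s^{-3/4}$ for $t\le t_1$;*

*(ii) $\int_{t_1}^td(\psi,Q_{\rm cr})^2dt'\le C(t_2-t)^{-3}$ for $t_1\le t<t_2$, and $d(\psi(t_2),Q_{\rm cr})\ge\delta_1$;*

*(iii) in the setting of Theorem 2, $\|e^{itA}\psi(t_2)\|_{10/3}\le C(1+t)^{-3/8}$ for $t\ge0$.*

Since $s(t_2)=O(\tau^4)$, in part (b) of either theorem the time $t_2$ precedes the turning point once $t_f$ is large. We call a run *admissible* if this is so and $s(0)\ge R\tau^4$.

**Lemma 5.** *Consider admissible runs with $\varepsilon\to0$, and with $\gamma\to0$ or $\mu\to\mu_*$, respectively. Along a subsequence, $\psi(t_2+t)$ converges in $\ell^2$, for each $t$, to a scattering solution $U(t)$ of the point model.*

*Proof.* Extract a weak limit $U$. It solves the point model with $\mu=\mu_*$.

By (ii) and Fatou's lemma, $d(U(t),Q_*)^2$ is integrable at $-\infty$. It is Lipschitz, so it tends to zero there. Conservation of the norm gives $\|U\|=1$, and the convergence is therefore strong.

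Hence $d(U(0),Q_*)\ge\delta_1$, and $U$ scatters by the last assertion of Theorem 1. ∎

### B. Modulation of the nonlinear defect

We claim that there are $\gamma_0,\varepsilon_0,C$ such that every admissible run with $\gamma\le\gamma_0$ and $\varepsilon\le\varepsilon_0$ scatters and satisfies
$$\|\psi\|_{Z(t_2,\infty)}\le C. \tag{13}$$

Otherwise there is a sequence of runs with $\gamma,\varepsilon\to0$ which fail to scatter, or for which these norms diverge. Apply Lemma 5. Since $U$ scatters, Eq. (11) provides a fixed $T$ with $\mathcal T(U(T))\le\eta_0/2$. Thus $\mathcal T(\psi(t_2+T))\le\eta_0$ for all late members of the sequence.

The nonlinearity is bounded in $\ell^1$. So Lemma 4(iii) and Eq. (10) bound the $Z(0,\infty)$ norm of the free evolution of $\psi(t_2+T)$ by $B=C(1+T)$. This bound is independent of the run, while $\gamma\to0$. Lemma 1(ii) now gives a contradiction, and the claim follows.

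It remains to prove uniform decay. Divide $[t_2,t_2+L^2]$ into $L$ intervals of length $L$. By Eq. (13), $\int\|\psi\|_{10/3}^3dt\le C/L$ on one of them. Let $T'$ be its right end.

Use Duhamel's formula from $t_2$, treating this interval separately from the earlier times. Equations (10), (13) and Lemma 4(iii) give
$$\|e^{itA}\psi(T')\|_{Z(0,\infty)}\le CL^{-1/24}.$$
For large $L$, the continuity argument of Lemma 1 yields $\|\psi\|_{Z(T',\infty)}\le CL^{-1/24}$. Since $\psi$ is uniformly Lipschitz in time, $\sup_{t\ge t_2+L^2}\|\psi(t)\|_\infty\to0$ as $L\to\infty$, uniformly in $t_f$.

Taking $L^2\approx1/\tau$ and using Lemma 4(i) completes the proof of Theorem 2. ∎

### C. Modulation of the linear defect

Suppose that Theorem 3(b) fails. Then there are nonscattering admissible runs with $\mu\to\mu_*$ and $\varepsilon\to0$. Let $U$ be their limit from Lemma 5, and fix $\eta>0$.

Approximate the scattering state of $U$ by a vector $\phi$ whose cyclic component is smooth and supported away from $0,\pm4$. Then $(e^{itA}\phi)_0$ decays rapidly. We can thus choose $\phi$ and $T$ so that $\|U(T)-e^{iTA}\phi\|\le\eta$, and so that the $L^1$ and $L^3$ norms of $(e^{itA}\phi)_0$ on $(T,\infty)$ are at most $\eta$.

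The solution $\psi$ obeys a linear equation with the real bounded potential $V=v+\mu|\psi_0|^2$ at the origin. Therefore
$$\frac d{dt}\|\psi(t_2+t)-e^{itA}\phi\|\le|V|\,|(e^{itA}\phi)_0| .$$
For late members of the sequence, this distance stays below $C\eta$ for all $t\ge T$.

By Eq. (11), $\mathcal T(\psi)\le C\eta$ at a time after $t_f$, when $v=0$ again. For small $\eta$, Lemma 1(i) gives scattering, a contradiction. ∎

## V. CONCLUSION

For a nonlinear site in the square lattice, the minimal soliton norm is the exact threshold for the scattering of arbitrary initial data. A pinned soliton that is driven slowly across the fold loses its entire norm to radiation and is never recaptured. This conclusion persists in the cubic lattice with a strong narrow defect.

The constant $\gamma_0$ is not explicit, and the theorems do not cover the weak defects with $\sigma=1$ simulated in Ref. [5]. The linear defect is treated only for $\gamma=0$ and near-critical norms. Extending the results to these regimes remains open.

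## APPENDIX A

Here we locate $z_*$ and prove Eq. (8). Put $k=4/z$ and $k'=\sqrt{1-k^2}$, and let ${\rm ag}(t)$ be the arithmetic–geometric mean of $1$ and $t$. The standard formulas for the square lattice are
$$G=\frac{2K}{\pi z}=\frac1{z\,{\rm ag}(k')},\qquad\tilde\nu:=4\pi\nu=\frac1{{\rm ag}(|x|/4)},\qquad r:=\frac{zG_2}G=\frac E{k'^2K}.$$
They give $\mathcal N=\pi^2E/(kk'^2K^3)$.

**The minimum.** Let $c=1-E/K$. It has a positive derivative in $k$, and $c<k^2$. Legendre's equation $z^2k'^2G''+(3-k^2)zG'+G=0$ gives
$$z^2k'^4G^2\mathcal N'=c\,P,\qquad P=c^{-1}-3+3c-k^2 .$$
For $c\ge1/2$ we have $cP<(1-c)(1-2c)\le0$. For $c<1/2$ we have $dP/dk<0$, and $P\to+\infty$ as $k\to0$. Hence $\mathcal N$ has exactly one critical point, a nondegenerate minimum.

Gauss's series reads $c=k^2/2+c_1^2+2c_2^2+\cdots$, with $c_1=(1-k')/2$ and $c_2=(1-\sqrt{k'})^2/4$. It gives $c=0.39993\ldots<0.4$ at $k^2=0.6975$, and $c>0.401$ at $k^2=0.7$. Since $c^{-1}-3+3c=0.7$ at $c=0.4$, the zero of $P$ has $0.6975<k^2<0.7$, and therefore $0.4<c<0.401$. Consequently,
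$$4.78<z_*<4.79,\qquad1.98<r<2,\qquad{\rm ag}(k')<\tfrac12(0.775+\sqrt{0.55})<0.7584,$$
$$0.620<m=\frac{3r}{2z_*}<0.628,\qquad4\pi G_2>1.429,\qquad\frac{G^2}{G_2}=\frac1{r\,{\rm ag}(k')}>0.659 .$$
This proves the first bound in Eq. (8).

**The bound on $J$.** Let $y=1/\xi$. It ranges between $y_-=1/(z_*+4)<0.114$ and $y_+=1/(z_*-4)<1.283$. Equation (4) becomes
$$\beta y^2=\int_y^{y_+}\nu\,(y'-m)\,dy'=\int_{y_-}^y\nu\,(m-y')\,dy' .$$
Since $\tilde\nu\ge1$, we have $8\pi\beta y^2\ge\Omega:=(y_\pm-m)^2-(y-m)^2$, with the upper sign for $y>m$. Thus
$$4\pi G_2\,J\le\int_{-4}^4\tilde\nu^{3/2}W\,dx,\qquad W=y^3\Omega^{-1/2}.$$
The integral of $W$ over each of the two regions is $y_\pm+(\pi/2-1)m$. This is below $1.642$ for $y>m$, and below $0.473$ for $y<m$.

The first two geometric means in the iteration defining ${\rm ag}$ give
$$\tilde\nu\le(4/|x|)^{1/2},\qquad\tilde\nu\le2|x|^{-1/4}.$$
In the region $y>m$ we have $x>3.16$, so $\tilde\nu^{3/2}<1.2$. In the region $y<m$ we use
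$$\tilde\nu^{3/2}\le1.7+\mathbf 1_{|x|\le2}\big(2^{3/2}|x|^{-3/8}-1.7\big).$$
The bracket is positive, and its integral over $(0,2)$ is below $3.58$.

In this region $W=y^3[(y-y_-)(2m-y_--y)]^{-1/2}$. It increases with $y$ when $y\ge1.2y_-$, which covers $|x|\le2$. It also increases with $y_-$ and decreases with $m$. At $x=2$ and $x=0$ we have $y<0.36$ and $y<0.21$, respectively. Hence
$$W<\frac{0.36^3}{\sqrt{0.246\cdot0.766}}<0.108\ \text{ on }(0,2),\qquad W<\frac{0.21^3}{\sqrt{0.096\cdot0.916}}<0.032\ \text{ on }(-2,0).$$
Altogether,
$$1.429\,J<1.2\cdot1.642+1.7\cdot0.473+3.58\cdot0.14<3.28,$$
so $J<2.3$.

## APPENDIX B

Here we prove Lemma 3. Let $\varrho(x)=4-|x|$.

**Regularity.** By Eq. (12), the time spectra of $f$ and $\psi$ avoid $(-4,4)$. Choose a Schwartz function $\omega$ with integral one and Fourier transform in $C_c^\infty(-1,1)$. The function $\Theta(t)=\mathbf 1_{t>0}-\int_{-\infty}^t\omega$ decays rapidly. For $0<\varrho\le\varrho(x)$ we claim that
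$$\psi(x,t)=i\int\Theta(\varrho t')e^{ixt'}f(t-t')\,dt'. \tag{14}$$
Indeed, the right side solves Eq. (3), so the two sides differ by $c(x)e^{ixt}$. Both sides have their time spectrum outside the band, which forces $c=0$.

Thus $\psi$ is smooth in $x$, with bounds uniform in $t$ on compact subintervals. The derivative satisfies $(\partial_t-ix)\partial_x\psi=i\psi$, so the same argument gives
$$\partial_x\psi(x,t)=i\int\Theta(\varrho(x)t')e^{ixt'}\psi(x,t-t')\,dt'. \tag{15}$$

**Localization.** Take $0\le\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and put
$$\chi_T=\chi(t/T),\qquad I_T(x)=\frac1T\int\frac{|\psi(x,t)|^2}{(1+|t|/T)^{2}}\,dt .$$
For small $\eta$ and $T>2/\eta$, use smooth cutoffs to write $\beta=\beta_1+\beta_2+\beta_3$, where $0\le\beta_n\le C\varrho$ and:

- $\beta_1$ is independent of $T$ and supported in $\varrho\ge\eta$;
- $\beta_2$ is supported in $1/T\le\varrho\le2\eta$;
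- $\beta_3$ is supported in $\varrho\le2/T$, with $|\beta_3'|\le C$.

The functional $\Phi$ is linear in $\beta$, so $\Phi=\Phi_1+\Phi_2+\Phi_3$. For $n=1,2$, Eq. (6) gives $\Phi_n=\dot M_n$, where $M_n={\rm Im}\int\beta_n\bar\psi\,\partial_x\psi\,dx$.

For $\varrho\ge1/T$, Eq. (15) and Minkowski's inequality give
$$\frac1T\int_{-T}^T|\varrho\,\partial_x\psi|^2dt\le CI_T(x).$$
Hence $|\int\chi_T\Phi_2\,dt|=|\int\dot\chi_TM_2\,dt|\le C\int_{\varrho\le2\eta}I_T\,dx$.

The quadratic part of $\Phi_3$ obeys the same bound, because $\beta_3\le C/T$. Its other part contributes $\int\beta_3'F\,dx$, where $F(x)=\int\chi_T\,{\rm Re}(\bar f\psi(x,t))\,dt$. Equation (3) gives
$$\partial_t{\rm Im}\big(\bar\psi(x)\psi(x')\big)=(x'-x)\,{\rm Re}\big(\bar\psi(x)\psi(x')\big)+{\rm Re}\big(\bar f\,[\psi(x)-\psi(x')]\big).$$
Therefore $|F(x)-F(x')|\le C(I_T(x)+I_T(x'))$ whenever $|x-x'|\le2/T$.

On each of the two edge intervals, $\beta_3'$ has integral zero. We may thus subtract the mean of $F$ there, and we obtain the same bound once more. In total,
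$$\int\chi_T\Phi\,dt\le-\int\dot\chi_TM_1\,dt+C\sup_t\int_{\varrho\le2\eta}|\psi(x,t)|^2dx, \tag{16}$$
with $C$ independent of $T$ and $\eta$.

**Conclusion.** The function $M_1$ is bounded, and $\Phi\ge0$ by Eq. (7). Fatou's lemma gives $\int\Phi\,dt<\infty$.

Now let $\mu=\mu_*$ and $\|\psi\|=1$, with a precompact orbit. Since $\Phi(\psi(t))$ is Lipschitz, it tends to zero as $t\to\pm\infty$. The equality case of the Proposition then gives $d(\psi(t),Q_*)\to0$.

The functional $M_1$ vanishes on $e^{i\theta}Q_*$. By the uniform smoothness in $x$, it follows that $M_1(t)\to0$. Let $T\to\infty$ in Eq. (16), and then $\eta\to0$. The last term tends to zero by precompactness. Thus $\Phi\equiv0$, and $\psi$ is the soliton. ∎

## APPENDIX C

Here we construct the branches and prove Lemma 4, together with part (a) of Theorems 2 and 3.

**The branch.** Near a pinned soliton write
$$\psi=e^{i\theta}\big(\sqrt{1-\|h\|^2}\,\delta+h\big),\qquad h=X+iY\perp\delta .$$
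Equation (1) reduces to $\dot X=\nabla_Y\mathcal E$, $\dot Y=-\nabla_X\mathcal E$, where
$$\mathcal E=-\tfrac12(\psi,A\psi)-\tfrac12v|\psi_0|^2-\tfrac14\sum_j\Gamma_j|\psi_j|^4$$
is smooth in $h$ and even in $Y$. The rate $\dot\theta$ is a smooth function of $h$ and the parameters.

At a soliton of the point model, the Hessian of $\mathcal E$ is
$$(p,(z-A)p)-3p_0^2/G+(Y,(z-A)Y),$$
where $p\perp Q$ is the real variation of $\psi$. The minimum of $(p,(z-A)p)$ under the constraints $p\perp Q$, $p_0=1$ equals $G_3/(GG_3-G_2^2)$. This exceeds $3/G$ exactly when $\mathcal N'>0$.

The Hessian is therefore positive definite for $z>z_*$. At $z_*$ it has a one-dimensional kernel and is positive definite on the complement.

At $z_*$ the function $Q_0^2=1/(\mathcal NG)$ has a positive derivative. So $X'(z_*)\ne0$, and $e=X'/\|X'\|$ spans the kernel. Also $\partial_\mu\partial_e\mathcal E<0$ and $\partial_v\partial_e\mathcal E<0$. Differentiating $\nabla\mathcal E(X(z),\mathcal N(z))=0$ twice and using $\mathcal N''>0$ gives $\partial_e^3\mathcal E>0$.

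The fold is thus nondegenerate. By the implicit function theorem it persists for small $\gamma$ and $v$, together with the branch $z>z_*$, with uniform constants. The signs above give $v_{\rm cr}<0$ for $\mu>\mu_*$.

From now on $X_0$ and $e$ denote the perturbed fold and its kernel vector. There we have $\alpha=-\partial_s\partial_e\mathcal E>0$ and $\kappa=\partial_e^3\mathcal E>0$. The branch $X_s$ is a smooth function of $\sqrt s$, and
$$X_s=X_0+c_0\sqrt s\,e+O(s),\qquad c_0>0 .$$

**Before the fold.** Write $g=h-X_s=qe+\zeta$, with $\zeta$ orthogonal to $e$ in the real scalar product. Let $\mathcal K=\mathcal E(X_s+g,s)-\mathcal E(X_s,s)$. For $\|g\|\le c\sqrt s$ with $c$ small, Taylor's formula gives
$$\mathcal K\asymp\sqrt s\,q^2+\|\zeta\|^2,$$
$$\partial_s\mathcal K=\frac{c_0\kappa}{4\sqrt s}\,q^2+O\big(s^{-1/2}\|\zeta\|\|g\|+\|g\|^2\big)\ge-Cs^{-3/4}\mathcal K .$$

The motion of $g$ has the Hamiltonian $\tilde{\mathcal K}=\mathcal K+\varepsilon(\partial_sX_s,Y)$, so $d\tilde{\mathcal K}/dt=-\varepsilon\,\partial_s\tilde{\mathcal K}$. Put $B=\tilde{\mathcal K}+C_1\varepsilon^2/s$, with $C_1$ so large that $B\asymp\mathcal K+\varepsilon^2/s$. Since $\partial_s^2X_s=O(s^{-3/2})$,
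$$\frac d{dt}\sqrt B\le C\varepsilon s^{-3/4}\sqrt B+C\varepsilon^2s^{-3/2}.$$
The function $s^{-3/4}$ is integrable, so Gronwall's inequality gives
$$\|\zeta\|\le C\varepsilon s^{-1/2},\qquad\|g\|\le C\varepsilon s^{-3/4}.$$
For $R$ large, this keeps $\|g\|<c\sqrt s$ as long as $s\ge R\tau^4$, and (i) follows.

Suppose instead that $s$ stays above a positive constant. The same computation, with the sign of the corrector reversed on the ascent, gives $\dot B\le C\varepsilon B$ on both parts of the modulation. At the corners $B$ changes by a bounded factor, and after $t_f$ the quantity $\mathcal K$ is conserved. Hence $\|g\|=O(\varepsilon)$, which proves part (a) of both theorems.

**Across the fold.** Now redefine $g=h-X_0=qe+\zeta$, and put $\Lambda=\|g\|^2+|s|$. At $t_1$ we have $\|g\|=O(\tau^2)$ and $\|\zeta\|=O(\tau^3)$. Fix a small $\delta_0$, and let $t_2$ be the first time after $t_1$ at which $\Lambda=\delta_0^2$. Define
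$$S(t)=\tau^3+\int_{t_1}^t\Lambda\,dt' .$$
Because $s$ is linear in $t$, we have $\varepsilon(t-t_1)^2\le4S$. Also $\varepsilon S\le\tau^8+2\delta_0^4$.

The quantity $\mathcal E(X_0+g,s)-\mathcal E(X_0,s)$ is at least $c\|\zeta\|^2-C\Lambda^{3/2}$. It is $O(\tau^6)$ at $t_1$, and its time derivative is $O(\varepsilon\|g\|)$. By the Cauchy–Schwarz inequality, $\varepsilon\int_{t_1}^t\|g\|\,dt'\le C(\varepsilon S)^{3/4}$. Since $\tau^6\le(\varepsilon S)^{3/4}$, we get
$$\|\zeta\|^2\le C\Lambda^{3/2}+C(\varepsilon S)^{3/4}. \tag{17}$$

The momentum $\Pi=-(e,Y)$ satisfies $|\Pi|\le\|\zeta\|$ and
$$\dot\Pi=-\alpha s+\tfrac12\kappa q^2+O\big(\|\zeta\|\|g\|+\Lambda^{3/2}\big)\ge c\Lambda-C(\varepsilon S)^{3/4}-C\max(s,0).$$
Integrating and using Eq. (17), we find
$$S\le C\big[\tau^3+\Lambda^{3/4}+(\varepsilon S)^{3/8}+(\varepsilon S)^{1/4}S\big].$$
The last term is absorbed because $\varepsilon S$ is small. The preceding one equals $(\tau^3)^{5/8}S^{3/8}$, and Young's inequality absorbs it. Thus $S\le C\tau^3+C\dot S^{3/4}$, which integrates to
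$$S(t)\le C\tau^3+C(t_2-t)^{-3}.$$

At the midpoint of $[t_1,t_2]$, this bound and $\varepsilon(t-t_1)^2\le4S$ give $t_2-t_1\le C/\tau$. Hence
$$S(t)\le C(t_2-t)^{-3},\qquad s(t_2)=O(\tau^4),\qquad\|g(t_2)\|\to\delta_0,$$
which proves (ii). Since $\|\dot g\|\le C(\|g\|+|s|)$, Gronwall's inequality gives $t_2-t_1\to\infty$.

**The radiation.** Apply the Cauchy–Schwarz inequality on dyadic intervals of $t_2-t$. The bound on $S$ gives $\int_{t_1}^{t_2}\|g\|\,dt\le C$. Before $t_1$, the corresponding integral is at most $C\int s^{-3/4}ds$, which is bounded too.

Let $v=0$. Take $Q=Q(s(t))$ for $t\le t_1$ and $Q=Q_{\rm cr}$ afterwards, and let $\Gamma^Q$ and $z$ be the corresponding coefficient and frequency. The resolvent $(z-A)^{-1}$ is uniformly bounded on $\ell^1$. So the equation $Q=(z-A)^{-1}\Gamma^QQ^3$ gives $\|Q\|_1\le C$ and $\|\partial_sQ\|_1\le Cs^{-1/2}$.

The remainder $\mathcal R=\psi-e^{i\theta}Q$ vanishes at $t=0$, has a jump at $t_1$ that is bounded in $\ell^1$, and otherwise satisfies
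$$\dot{\mathcal R}-iA\mathcal R=i\big(\Gamma|\psi|^2\psi-e^{i\theta}\Gamma^QQ^3\big)-i(\dot\theta-z)e^{i\theta}Q-e^{i\theta}\dot Q .$$
The $\ell^1$ norm of the right side is at most $C(\|g\|+|s|\mathbf 1_{t>t_1})+\|\dot Q\|_1$. Its integral over $[0,t_2]$ is bounded uniformly in $\varepsilon$. Duhamel's formula and Eq. (10) give (iii). ∎

## REFERENCES

[1] S. Flach, K. Kladko, and R. S. MacKay, Phys. Rev. Lett. **78**, 1207 (1997).

[2] M. I. Weinstein, Nonlinearity **12**, 673 (1999).

[3] G. Kalosakas, K. Ø. Rasmussen, and A. R. Bishop, Phys. Rev. Lett. **89**, 030402 (2002).

[4] B. B. Baizakov and M. Salerno, arXiv:cond-mat/0307283.

[5] V. A. Brazhnyi and B. A. Malomed, arXiv:1101.0501.

[6] M. I. Molina, Phys. Rev. B **60**, 2276 (1999).

[7] H. Yue, M. I. Molina, P. G. Kevrekidis, and N. I. Karachalios, arXiv:1305.3305.

[8] D. Hennig, arXiv:2412.10142.

[9] Z. Gang and P. Grech, arXiv:1508.02351.

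[10] S. Bachmann and S. Schraven, arXiv:2611.02231.

[11] A. Komech and A. Komech, Arch. Ration. Mech. Anal. **185**, 105 (2007).

[12] C. E. Kenig and F. Merle, Invent. Math. **166**, 645 (2006).

[13] T. Tao, Dyn. Partial Differ. Equ. **1**, 1 (2004).

[14] A. Mielke and C. Patz, Appl. Anal. **89**, 1493 (2010).

[15] R. Haberman, SIAM J. Appl. Math. **37**, 69 (1979).

[16] L. M. Lerman and E. I. Yakovlev, arXiv:1511.08454.
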